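\documentclass[11pt,reqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newcommand{\sump}{\sideset{}{'}\sum}
\newcommand{\dif}{\,d}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\begin{document}
\title{A short proof of the Brent--Platt--Trudgian estimate
for sums over zeros of the Riemann zeta-function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Brent, Platt and Trudgian estimated $\sum\phi(\gamma)$, for a convex
decreasing function $\phi$ of the ordinates $\gamma$ of the zeta zeros,
with an explicit error term. We prove their theorem, with the same range
and constants, by one interchange of summation and integration and one use
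of the second mean value theorem. The required bound for the gamma factor
comes from a telescoping sum. Above height $168\pi$ the argument also halves
the first term of their numerical error bound.
\end{abstract}

\section{Introduction}\label{sec:intro}

Write $\gamma$ for the ordinate of a nontrivial zero of $\zeta(s)$, zeros
being counted with multiplicity. Fix $T_0\ge2\pi$ and a continuously
differentiable function $\phi:[T_0,\infty)\to[0,\infty)$ for which
\[
w(t):=-\phi'(t)
\]
is non-negative and non-increasing. In particular, any non-negative $C^2$
function with $\phi'\le0\le\phi''$ is allowed. A prime on a sum over an
interval means that an ordinate at an endpoint receives half weight.

Our subject is the difference
\begin{equation}\label{eq:E}
E(T):=\sump_{T\le\gamma}\phi(\gamma)
 -\frac1{2\pi}\int_T^\infty\phi(t)\log(t/2\pi)\dif t .
\end{equation}
A lemma of Lehman~\cite[Lem.~1]{Lehman66} gives
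$E(T)\ll\phi(T)\log T+\int_T^\infty t^{-1}\phi(t)\dif t$.
Brent, Platt and Trudgian, after treating $\phi(t)=1/t$ in~\cite{BPTharm},
showed in~\cite[Thm.~1]{BPT} that a much smaller error remains once a
computable term is removed. In their theorem, stated next, $Q$ is the
remainder in the zero-counting formula~\eqref{eq:Q}, $A_0$ and $A_1$ are any
constants satisfying~\eqref{eq:S1}, and $A_2=1/150$.

\begin{theorem}[Brent, Platt and Trudgian]\label{thm:main}
Let $T\ge T_0\ge2\pi$, and assume that the integral in~\eqref{eq:E} is
finite. Then the sum in~\eqref{eq:E} converges, and
\begin{equation}\label{eq:identity}
E(T)=-\phi(T)Q(T)+E_2(T),\qquad
E_2(T):=-\int_T^\infty\phi'(t)Q(t)\dif t .
\end{equation}
Moreover,
\begin{equation}\label{eq:bound}
|E_2(T)|\le2(A_0+A_1\log T)\,|\phi'(T)|+(A_1+A_2)\phi(T)/T .
\end{equation}
\end{theorem}

The proof in~\cite{BPT} rests on three lemmas. One obtains $A_2$ from three
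terms of the asymptotic series for the Riemann--Siegel theta function and a
remainder theorem of Brent~\cite{Brent}. Another treats finite sums by
Stieltjes integration and three integrations by parts, after which the
boundary terms at the upper limit cancel in the bound. The last supplies
three decay properties of $\phi$ and $\phi'$ for the passage to infinity.
Later accounts, such as those of Lee~\cite[\S2]{Lee} and of Fiori and
Jaskari~\cite[\S3]{FJ}, quote the result or follow the same strategy, and we
know of no other proof.

We keep from~\cite{BPT} the hypothesis~\eqref{eq:S1} and the comparison of
$Q$ with the argument function $S$. The main change is to majorise the
integral of $Q$ by a \emph{linear} function before introducing $\phi$.
Subtracting a constant from $\pm Q$ then leaves a function whose integrals
are bounded above, and \eqref{eq:bound} follows from the second mean value
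theorem. The identity~\eqref{eq:identity} is an interchange of the order of
integration for non-negative terms. Thus there are no boundary terms to
cancel and no decay estimates to prove, and $\phi''$ never appears.

In \S\ref{sec:prelim} we fix notation and prove that $A_2=1/150$ is
admissible, using Stirling's formula only in its leading-order form.
The inequality behind~\eqref{eq:bound} is in \S\ref{sec:finite}, and
Theorem~\ref{thm:main} is proved in \S\ref{sec:convergent}. That section also
gives the improved numerical bound. In \S\ref{sec:divergent} we recover the
two theorems of~\cite{BPT} on divergent sums.

\section{Preliminaries}\label{sec:prelim}

For $t>0$, let $N(t)$ count the zeros with $0<\gamma\le t$, those with
$\gamma=t$ having half weight. Put
\begin{equation}\label{eq:Q}
L(t):=\frac t{2\pi}\log\frac t{2\pi e}+\frac78,\qquad Q(t):=N(t)-L(t).
\end{equation}
Let $S(t)=\pi^{-1}\arg\zeta(\frac12+it)$, with the usual determination of the
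argument and the mean of the one-sided limits at a jump. Let
$\theta(t)=\Im\log\Gamma(\frac14+\frac{it}2)-\frac t2\log\pi$.
Principal branches of $\log$ and $\log\Gamma$ are used throughout. We need the
classical facts
\begin{equation}\label{eq:RvM}
N(t)=\theta(t)/\pi+1+S(t),\qquad Q(t)\ll\log t\quad(t\ge2\pi);
\end{equation}
see~\cite[\S\S9.3--9.4]{Titch}. For Theorem~\ref{thm:main}, the second of
these is used only in the weak form $N(t)\sim L(t)$.

\begin{lemma}\label{lem:QS}
We have $|Q(t)-S(t)|\le A_2/t$ for $t\ge2\pi$, where $A_2=1/150$.
\end{lemma}

\begin{proof}
The duplication and reflection formulas give
\[
\Gamma(\tfrac s2)/\Gamma(\tfrac{1-s}2)
 =2^{1-s}\pi^{-1/2}\cos(\tfrac{\pi s}2)\,\Gamma(s).
\]
At $s=\frac12+it$ the cosine is $\frac12e^{\pi t/2-i\pi/4}(1+ie^{-\pi t})$.
Taking arguments continuously from $t=0$, we get
$2\theta(t)=\Im\log\Gamma(\frac12+it)-t\log2\pi-\frac\pi4+\arctan e^{-\pi t}$.
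By \eqref{eq:Q} and~\eqref{eq:RvM}, this says that
\begin{equation}\label{eq:QS}
2\pi\bigl(Q(t)-S(t)\bigr)=\frac1{24t}+\Im R(it)+\arctan e^{-\pi t},
\end{equation}
where
$R(z):=\log\Gamma(z+\frac12)-z\log z+z-\frac12\log2\pi+1/(24z)$.

Let $z=n+it$ with $n\ge0$, and put $v=z+\frac12$ and $q=(2v)^{-2}$. Since
$\Gamma(v+1)=v\Gamma(v)$,
\begin{align*}
R(z)-R(z+1)
&=\int_{-1/2}^{1/2}\log\Bigl(1+\frac uv\Bigr)\dif u+\frac{q}{6(1-q)}\\
&=\sum_{k\ge2}\Bigl(\frac16-\frac1{2k(2k+1)}\Bigr)q^k .
\end{align*}
The first coefficient is $\frac7{60}$, the others lie in $(0,\frac16)$, and
$|q|<\frac1{100}$. So the series has modulus at most
$(\frac7{60}+\frac1{594})|q|^2<\frac18|q|^2=\frac1{128}|v|^{-4}$.
By Stirling's formula $R(n+it)\to0$ as $n\to\infty$, and summing over $n$
gives
\[
128\,|R(it)|\le\sum_{n\ge0}\frac1{(n^2+t^2)^2}
 \le\frac1{t^4}+\int_0^\infty\frac{du}{(u^2+t^2)^2}
 =\frac1{t^4}+\frac\pi{4t^3}<\frac1{t^3}.
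\]
Hence \eqref{eq:QS} yields, for $t\ge2\pi$,
\[
2\pi t\,|Q(t)-S(t)|\le\frac1{24}+\frac1{128t^2}+te^{-\pi t}
 <0.04187<\frac{2\pi}{150}.\qedhere
\]
\end{proof}

The statement of Lemma~\ref{lem:QS} is~\cite[Lem.~2]{BPT}, and the formula
for $2\theta(t)$ appears in~\cite[Lem.~3]{Brent}. The telescoping is a
midpoint version of the classical argument for Gudermann's series for
$\log\Gamma$.

Set $S_1(t):=\int_0^tS(u)\dif u$. As in~\cite{BPT}, $A_0$ and $A_1$ denote
constants such that, for some $c_0$,
\begin{equation}\label{eq:S1}
|S_1(t)-c_0|\le A_0+A_1\log t\qquad(t\ge T_0).
\end{equation}
Necessarily $A_1\ge0$. Trudgian~\cite[Thm.~2.2]{Trudgian} proved that
\begin{equation}\label{eq:Turing}
|S_1(x)-S_1(T)|\le2.067+0.059\log x\qquad(x>T>168\pi),
\end{equation}
and by continuity this holds for $x\ge T\ge168\pi$. So $A_0=2.067$ and
$A_1=0.059$ are admissible when $T_0\ge168\pi$. A computation reported
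in~\cite[\S2]{BPT} shows that they remain admissible down to $T_0=2\pi$.
Our proof of Theorem~\ref{thm:main} applies to every admissible pair.

\section{Finite sums}\label{sec:finite}

We use Bonnet's form of the second mean value
theorem~\cite[\S4.14]{WW}. For $w$ non-negative and non-increasing, and $f$
integrable on $[T,X]$, it gives
\begin{equation}\label{eq:Bonnet}
\int_T^Xw(t)f(t)\dif t\le w(T)\max_{T\le x\le X}\int_T^xf(t)\dif t .
\end{equation}
To see this directly, write the left side as
$\int_0^{w(T)}\bigl(\int_{I_y}f\bigr)\dif y$, where
$I_y=\{t\in[T,X]:w(t)>y\}$ is an interval with left endpoint $T$.

\begin{lemma}\label{lem:key}
Let $T_0\le T\le X$, and put $D=2(A_0+A_1\log T)$ and $K=(A_1+A_2)/T$. Then
\[
\left|\int_T^Xw(t)Q(t)\dif t\right|\le Dw(T)+K\phi(T).
\]
\end{lemma}

\begin{proof}
For $x\ge T$, Lemma~\ref{lem:QS} and~\eqref{eq:S1} give
\begin{align}
\left|\int_T^xQ(t)\dif t\right|
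&\le|S_1(x)-S_1(T)|+A_2\log(x/T)\nonumber\\
&\le D+(A_1+A_2)\log(x/T)\le D+K(x-T).\label{eq:linear}
\end{align}
Thus, for either sign, $f=\pm Q-K$ satisfies $\int_T^xf\le D$ for all
$x\ge T$. By~\eqref{eq:Bonnet},
\[
\pm\int_T^XwQ=\int_T^Xwf+K\int_T^Xw\le Dw(T)+K\phi(T).\qedhere
\]
\end{proof}

Bounding a monotonically weighted integral of $S$ by increments of $S_1$ is
familiar from Lehman's work on Turing's method~\cite{Lehman70}; see also the
account in~\cite[\S3]{Amberger}. The shift by $K$ is what accommodates the
growth in~\eqref{eq:S1} on intervals of arbitrary length.

\begin{remark}\label{rem:finite}
For $T_0\le T<X$, define
\[
E(T,X):=\sump_{T\le\gamma\le X}\phi(\gamma)
 -\frac1{2\pi}\int_T^X\phi(t)\log(t/2\pi)\dif t .
\]
Substituting $\phi(t)=\phi(X)+\int_t^Xw$ in both terms, we find
\begin{align}
E(T,X)&=\phi(X)\bigl(Q(X)-Q(T)\bigr)
 +\int_T^Xw(u)\bigl(Q(u)-Q(T)\bigr)\dif u\nonumber\\
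&=\phi(X)Q(X)-\phi(T)Q(T)+\int_T^Xw(u)Q(u)\dif u.\label{eq:finite}
\end{align}
Together with Lemma~\ref{lem:key}, this is the estimate for finite sums
in~\cite[Lem.~3]{BPT}. We shall need~\eqref{eq:finite} only in
\S\ref{sec:divergent}.
\end{remark}

\section{Convergent sums}\label{sec:convergent}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
As $\phi$ is non-increasing and the integral in~\eqref{eq:E} is finite,
$\phi$ tends to zero, so $\phi(t)=\int_t^\infty w(u)\dif u$. Substitute this
in each term of~\eqref{eq:E}. Both $w$ and $L'(t)=\frac1{2\pi}\log(t/2\pi)$
are non-negative, so Tonelli's theorem gives
\begin{align*}
\sump_{T\le\gamma}\phi(\gamma)
 &=\int_T^\infty w(u)\bigl(N(u)-N(T)\bigr)\dif u,\\
\frac1{2\pi}\int_T^\infty\phi(t)\log(t/2\pi)\dif t
 &=\int_T^\infty w(u)\bigl(L(u)-L(T)\bigr)\dif u.
\end{align*}
(A zero at height $T$ has half weight on both sides of the first line.)
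The second line is finite by hypothesis, and hence so is the first, because
$N(u)\sim L(u)$. Subtracting, and using $\int_T^\infty w=\phi(T)$, we
obtain~\eqref{eq:identity} with an absolutely convergent integral. Letting
$X\to\infty$ in Lemma~\ref{lem:key} gives~\eqref{eq:bound}.
\end{proof}

Only increments of $S_1$ enter this proof, and these are what
\eqref{eq:Turing} controls. Passing through~\eqref{eq:S1} therefore wastes a
factor of two.

\begin{corollary}\label{cor:half}
If $T\ge168\pi$ in Theorem~\ref{thm:main}, then
\[
|E_2(T)|\le(2.067+0.059\log T)\,|\phi'(T)|+0.066\,\phi(T)/T .
\]
\end{corollary}

\begin{proof}
Use \eqref{eq:Turing} in place of~\eqref{eq:S1} in the second line
of~\eqref{eq:linear}. Since $0.059+A_2<0.066$, the resulting linear bound
holds with $D=2.067+0.059\log T$ and $K=0.066/T$. The rest of the argument is
unchanged.
\end{proof}

\begin{example}
For $\phi(t)=1/t^2$ and $T\ge168\pi$, Corollary~\ref{cor:half} gives
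\[
|E_2(T)|\le\frac{4.2+0.118\log T}{T^3}.
\]
At $T=1000$ this is less than $5.016\times10^{-9}$. The corresponding figure
in~\cite[Ex.~1]{BPT} is $9.965\times10^{-9}$.
\end{example}

\section{Divergent sums}\label{sec:divergent}

Lemma~\ref{lem:key} also applies when the two terms of~\eqref{eq:E} diverge.

\begin{theorem}[Brent, Platt and Trudgian]\label{thm:divergent}
Assume that $\int_{T_0}^\infty t^{-1}\phi(t)\dif t$ is finite, and let
$T\ge T_0$. Then the integral defining $E_2(T)$ converges and
satisfies~\eqref{eq:bound}, and
\[
\lim_{X\to\infty}E(T,X)=-\phi(T)Q(T)+E_2(T).
\]
\end{theorem}

\begin{proof}
For $Y>T$, monotonicity of $w$ gives $(Y-T)w(Y)\le\phi(T)$. So
Lemma~\ref{lem:key} shows that $\int_Y^XwQ\ll_{\phi,T}(\log Y)/Y$ for
large $Y$, uniformly in $X\ge Y$. By Cauchy's criterion $E_2(T)$ converges,
and Lemma~\ref{lem:key} gives~\eqref{eq:bound}. Next,
\[
\phi(X)\log X\le2\int_{\sqrt X}^X\frac{\phi(t)}t\dif t\longrightarrow0,
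\]
so $\phi(X)Q(X)\to0$ by~\eqref{eq:RvM}. Now let $X\to\infty$
in~\eqref{eq:finite}.
\end{proof}

The case $T=T_0$ is~\cite[Thm.~2]{BPT}. Adding $E(T_0,T)$ to both sides, for
$T>T_0$, gives~\cite[Thm.~3]{BPT}.

\begin{thebibliography}{99}

\bibitem{Amberger}
V.~Amberger, \emph{Bounding the integral of the argument of the Riemann zeta
function}, arXiv:2512.23064.

\bibitem{Brent}
R.~P. Brent, \emph{On asymptotic approximations to the log-Gamma and
Riemann--Siegel theta functions}, arXiv:1609.03682.

\bibitem{BPTharm}
R.~P. Brent, D.~J. Platt and T.~S. Trudgian, \emph{A harmonic sum over
nontrivial zeros of the Riemann zeta-function}, arXiv:2009.05251.

\bibitem{BPT}
R.~P. Brent, D.~J. Platt and T.~S. Trudgian, \emph{Accurate estimation of
sums over zeros of the Riemann zeta-function}, Math. Comp. \textbf{90}
(2021), 2923--2935. Numbering follows arXiv:2009.13791.

\bibitem{FJ}
A.~Fiori and M.~Jaskari, \emph{Explicit bounds for the prime number theorem},
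arXiv:2609.23222.

\bibitem{Lee}
E.~S. Lee, \emph{The prime number theorem for primes in arithmetic
progressions at large values}, arXiv:2301.13457.

\bibitem{Lehman66}
R.~S. Lehman, \emph{On the difference $\pi(x)-\mathrm{li}(x)$}, Acta Arith.
\textbf{11} (1966), 397--410.

\bibitem{Lehman70}
R.~S. Lehman, \emph{On the distribution of zeros of the Riemann
zeta-function}, Proc. London Math. Soc. (3) \textbf{20} (1970), 303--320.

\bibitem{Titch}
E.~C. Titchmarsh, \emph{The Theory of the Riemann Zeta-function}, 2nd ed.,
revised by D.~R. Heath-Brown, Oxford University Press, 1986.

\bibitem{Trudgian}
T.~S. Trudgian, \emph{Improvements to Turing's method}, Math. Comp.
\textbf{80} (2011), 2259--2279.

\bibitem{WW}
E.~T. Whittaker and G.~N. Watson, \emph{A Course of Modern Analysis},
4th ed., Cambridge University Press, 1927.

\end{thebibliography}
\end{document}
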